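\documentclass[11pt,a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\Samuel}{S}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Neigh}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}

\title[Amenability of subgroups and exactness]{Amenability of subgroups and exactness of topological groups}
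\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a finitary condition on a subgroup $H$ of a topological group $G$ under which amenable actions of $G$ restrict to amenable actions of $H$. It contains both conditions of Alekseev, Ando, Schneider and Thom, and it is necessary when $G$ is exact. It holds for every normal subgroup with locally compact quotient. Neither assumption can be dropped: an amenable Polish group may have a non-amenable closed cocompact subgroup, which answers a question of Pestov, or a non-amenable closed normal subgroup. We also prove that $\UU(LF_2)$ is exact, and that a Polish group with an exact cocompact normal subgroup need not be exact.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Outside the locally compact world, a closed subgroup of an amenable topological group need not be amenable. To study this failure, Alekseev, Ando, Schneider and Thom \cite{AAST} introduced amenable actions of general topological groups on compact spaces, and called a group \emph{exact} if it has such an action on a non-empty space. They proved that amenable actions of $G$ restrict to amenable actions of a subgroup $H$ if $H$ is \emph{amenably embedded} or \emph{well-placed} \cite[Theorems 5.3 and 5.5]{AAST}. In particular, such a subgroup inherits amenability. Earlier, Pestov had shown that a cocompact normal subgroup of an amenable Polish group is amenable, and had asked whether normality is needed \cite[Theorem 5.1 and the discussion after it]{Pestov}.

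We start (Section~\ref{sec:lwp}) by replacing the two hypotheses of \cite{AAST} with a single weaker one, which concerns only finite subsets of $G$. We call the subgroups satisfying it \emph{locally well-placed}. Amenable actions restrict to amenable actions of such subgroups, and the converse holds if $G$ is exact. The amenably embedded subgroups turn out to be precisely the exact locally well-placed ones. These statements are easy to prove. Their value is that the finitary condition can be checked in new cases.

Our first main result (Section~\ref{sec:normal}) concerns normal and cocompact subgroups. \emph{If $H$ is a closed normal subgroup of any topological group $G$ and $G/H$ is locally compact, then amenability, exactness and amenability of actions all pass from $G$ to $H$.} Both assumptions are needed. \emph{There is an amenable Polish group with a non-amenable closed cocompact subgroup}, so the answer to Pestov's question is negative. \emph{There is also an amenable Polish group with a non-amenable closed normal subgroup}, the quotient being the Banach space $c_0$.

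Our second main result (Section~\ref{sec:unitary}) concerns the unitary group $\UU(M)$ of a tracial von Neumann algebra, with the strong topology. This group is amenable if and only if $M$ is injective \cite{dlH,GP}. Exactness of $\UU(LF_2)$ was left undecided in \cite[Remark 8.4]{AAST}. We show that $\UU(N)$ is locally well-placed in $\UU(M)$ for every von Neumann subalgebra $N$, and that \emph{$\UU(M)$ is exact whenever $M$ has the weak$^*$ completely bounded approximation property}. Thus $\UU(L\Gamma)$ is exact for every weakly amenable group $\Gamma$, including $F_2$.

Finally (Section~\ref{sec:ext}), we settle both parts of \cite[Question 7.7]{AAST}. If $N$ is a compact, or just amenable, closed normal subgroup of $G$ and $G/N$ is exact, then $G$ is exact. If $N$ is exact and $G/N$ is compact, then $G$ need not be exact.

Two problems from \cite{AAST} that are close to our results remain unsolved here. We do not decide whether all closed subgroups of the unitary group of the hyperfinite II$_1$-factor are amenable, nor whether $\UU(L\Gamma)$ is exact for every exact group $\Gamma$.

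\section{Transport distances and amenable actions}

Topological groups and compact spaces are Hausdorff, and actions are continuous. For a topological group $G$, let $\Neigh(G)$ be the set of identity neighborhoods. We equip $G$ with the right uniformity and write $\Samuel(G)$ for its Samuel compactification. For a set $F$, let $\Delta(F)$ denote the set of finitely supported probability measures on $F$. The group $G$ acts on $\Delta(G)$ by left translation.

A \emph{gauge} on $G$ is a continuous right-invariant pseudo-metric $d\leq 1$. For every $U\in\Neigh(G)$ there is a gauge \emph{subordinate to $U$}, meaning that $d(x,y)<1$ implies $y\in Ux$. For $\mu,\nu\in\Delta(G)$, put
\[
 W_d(\mu,\nu)=\min \Ex\, d(x,y),
\]
the minimum being taken over all pairs of random variables $x,y$ with laws $\mu,\nu$. This pseudo-metric is jointly convex and is bounded by $1$ and by $\|\mu-\nu\|_1$. A \emph{test} for $G$ is a triple $(E,d,\eps)$ consisting of a finite set $E\subseteq G$, a gauge $d$ and a number $\eps>0$.

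\begin{definition}\label{def:amenable}
An action of $G$ on a compact space $X$ is \emph{amenable} if for every test $(E,d,\eps)$ there are a finite set $F\subseteq G$ and a continuous map $\mu\colon X\to\Delta(F)$ such that
\[
 W_d(g\mu(z),\mu(gz))\leq\eps\qquad(g\in E,\ z\in X).
\]
\end{definition}

This agrees with \cite[Definition 3.2]{AAST}, by \cite[Lemma 3.5]{AAST} and Kantorovich duality. Indeed, the $[0,1]$-valued $1$-Lipschitz functions for a gauge are uniformly equicontinuous. Conversely, if $B$ is a bounded uniformly equicontinuous set of functions, then $\sup_{f\in B,\,g\in G}|f(xg)-f(yg)|$ is a multiple of a gauge. So the pseudo-metrics $W_d$ generate the UEB uniformity used in \cite{AAST}. They extend to the completion $\mathrm M_u(G)$ of $\Delta(G)$, the space of uniform measures.

A subgroup $H\leq G$ is \emph{amenably embedded} if $H$ acts amenably on $\Samuel(G)$. It is \emph{well-placed} if there is a uniformly continuous $H$-equivariant map $G\to\mathrm M_u(H)$. A group is exact if and only if it is amenably embedded in itself. It is amenable if and only if it acts amenably on a point, and then all its actions on compact spaces are amenable. See \cite[Remark 3.3 and Theorem 3.6]{AAST}; the latter rests on \cite{ST}.

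\section{Locally well-placed subgroups}\label{sec:lwp}

\begin{definition}
Let $H\leq G$, let $(E,d,\eps)$ be a test for $H$, and let $U\in\Neigh(G)$ and $F\subseteq G$. A map $\varphi\colon F\to\Delta(H)$ \emph{passes the test at scale $U$} if
\[
 W_d(h\varphi(x),\varphi(y))\leq\eps\qquad\text{whenever } h\in E,\ x,y\in F,\ y\in Uhx.
\]
We call $H$ \emph{locally well-placed} in $G$ if for every test for $H$ there is $U\in\Neigh(G)$ such that every finite set $F\subseteq G$ admits a map passing the test at scale $U$.
\end{definition}

Amenable embeddings are described by the same condition, with a uniform bound on the supports.

\begin{lemma}\label{lem:finite}
A subgroup $H\leq G$ is amenably embedded if and only if for every test for $H$ there are $U\in\Neigh(G)$ and a finite set $S\subseteq H$ such that every finite set $F\subseteq G$ admits a map $F\to\Delta(S)$ passing the test at scale $U$.
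\end{lemma}

\begin{proof}
($\Longrightarrow$) Take $\mu\colon\Samuel(G)\to\Delta(S)$ as in Definition~\ref{def:amenable} for $(E,d,\eps/2)$. Its restriction to $G$ is uniformly continuous. It passes the test at any scale $U$ for which $\|\mu(ux)-\mu(x)\|_1\leq\eps/2$ for all $u\in U$ and $x\in G$.

($\Longleftarrow$) By compactness of $\Delta(S)^G$, some map $\varphi\colon G\to\Delta(S)$ passes the test at scale $U$. At the cost of replacing $\eps$ by $3\eps$, we may assume that $\varphi$ takes only finitely many values $m_1,\dots,m_n$. Put $A_i=\varphi^{-1}(m_i)$. Choose a symmetric $V\in\Neigh(G)$ with $VhVh^{-1}\subseteq U$ for all $h\in E$, and uniformly continuous functions $f_i\colon G\to[0,1]$ that equal $1$ on $A_i$ and vanish outside $VA_i$. Then $\mu=\sum_i f_im_i/\sum_i f_i$ is uniformly continuous.

If $h\in E$ and $f_i(x)f_j(hx)>0$, then $A_j$ meets $UhA_i$, so $W_d(hm_i,m_j)\leq3\eps$. By convexity, $W_d(h\mu(x),\mu(hx))\leq3\eps$ for all $x\in G$. The continuous extension of $\mu$ to $\Samuel(G)$ satisfies the same inequality.
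\end{proof}

\begin{theorem}\label{thm:criterion}
Let $H$ be a subgroup of a topological group $G$.
\begin{enumerate}
\item If $H$ is well-placed, then it is locally well-placed.
\item $H$ is amenably embedded if and only if it is exact and locally well-placed.
\item If $H$ is locally well-placed, then every amenable action of $G$ on a compact space restricts to an amenable action of $H$.
\item If $G$ is exact, then the converse of \textup{(3)} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a test $(E,d,\eps)$ for $H$. Suppose that $\varphi\colon F\to\Delta(H)$ passes it at scale $U$, and that $d'$ is a gauge subordinate to $U$. Then the affine extension of $\varphi$ satisfies
\begin{equation}\label{eq:compose}
 W_d(h\varphi(\mu),\varphi(\nu))\leq\eps+W_{d'}(h\mu,\nu)\qquad(h\in E,\ \mu,\nu\in\Delta(F)).
\end{equation}
Indeed, there are random variables $x,y$ with laws $\mu,\nu$ such that $y\notin Uhx$ has probability at most $W_{d'}(h\mu,\nu)$, and $W_d$ is jointly convex.

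(1) Let $\psi\colon G\to\mathrm M_u(H)$ be equivariant and uniformly continuous. Choose $U$ with $W_d(\psi(ux),\psi(x))\leq\eps/3$ for all $u\in U$ and $x\in G$. Choose $\varphi(x)\in\Delta(H)$ with $W_d(h\varphi(x),h\psi(x))\leq\eps/3$ for all $h\in E\cup\{e\}$. Then $\varphi$ passes the test at scale $U$.

(2) An amenably embedded subgroup is exact by definition and locally well-placed by Lemma~\ref{lem:finite}. Conversely, let $H$ be exact and locally well-placed. Lemma~\ref{lem:finite}, applied to $H\leq H$, provides $U_0\in\Neigh(H)$ and $S$. Let $d'$ be a gauge on $H$ subordinate to $U_0$, and let $U\in\Neigh(G)$ be a scale for the test $(E,d',\eps)$. Given a finite set $F\subseteq G$, choose $\varphi_1\colon F\to\Delta(F')$ passing that test at scale $U$, with $F'\subseteq H$ finite. Choose $\varphi_0\colon F'\to\Delta(S)$ passing $(E,d,\eps)$ at scale $U_0$. By \eqref{eq:compose}, the map $\varphi_0\circ\varphi_1\colon F\to\Delta(S)$ passes $(E,d,2\eps)$ at scale $U$. Now use Lemma~\ref{lem:finite} again.

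(3) Let $U$ be a scale for $(E,d,\eps)$ and let $d'$ be subordinate to $U$. Take $\mu\colon X\to\Delta(F)$ as in Definition~\ref{def:amenable} for $(E,d',\eps)$, and let $\varphi\colon F\to\Delta(H)$ pass $(E,d,\eps)$ at scale $U$. By \eqref{eq:compose}, the continuous map $\varphi\circ\mu$ satisfies Definition~\ref{def:amenable} for $(E,d,2\eps)$.

(4) Restrict the amenable action of $G$ on $\Samuel(G)$ and apply (2).
\end{proof}

\begin{remark}
Our condition is strictly weaker than each of the two in \cite{AAST}. A non-exact group is locally well-placed in itself, but not amenably embedded. On the other hand, $\Gamma=\mathrm{SL}_2(\mathbb Z)$ is amenably embedded in $G=\mathrm{SL}_2(\R)$, because it acts amenably on the projective line, which is a factor of $\Samuel(G)$. But it is not well-placed.

To see this, let $\psi\colon G\to\mathrm M_u(\Gamma)\subseteq\ell^1(\Gamma)$ be equivariant and uniformly continuous. The function $g\mapsto\sup_x\|\psi(gx)-\psi(x)\|_1$ is continuous at $e$ and invariant under conjugation by $\Gamma$. So it vanishes on the two unipotent subgroups contracted by a hyperbolic element of $\Gamma$ and by its inverse. These generate $G$, so $\psi$ is constant, which is impossible as $\Gamma$ is infinite. This answers the well-placed part of \cite[Question 5.12]{AAST} negatively.
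\end{remark}

\section{Normal subgroups and cocompact subgroups}\label{sec:normal}

\subsection{Locally compact quotients}

\begin{theorem}\label{thm:normal}
Let $H$ be a closed normal subgroup of a topological group $G$ such that $G/H$ is locally compact. Then $H$ is locally well-placed. In particular, if $G$ is amenable (resp., exact), then so is $H$.
\end{theorem}

\begin{proof}
Let $\pi\colon G\to G/H$ be the quotient map and let $(E,d,\eps)$ be a test for $H$. Choose $O\in\Neigh(G)$ such that $d(n,n')\leq\eps$ whenever $n,n'\in H$ and $n'n^{-1}\in O$. Choose a symmetric $V\in\Neigh(G)$ with $V^2hVh^{-1}\subseteq O$ for all $h\in E$. Let $C\subseteq\pi(V)$ be a compact identity neighborhood, and let $\nu$ be the right Haar measure on $G/H$ with $\nu(C)=1$. There is $U\in\Neigh(G)$ with $U\subseteq V$ and $\nu(C\pi(u)\cap C)\geq1-\eps$ for all $u\in U$.

Let $F\subseteq G$ be finite. The sets $A_x=C\pi(x)$, $x\in F$, generate a finite partition of their union. For each cell $P$, choose $c_P\in\pi^{-1}(P)$. Whenever $P\subseteq A_x$, choose $v_{x,P}\in V$ with $\pi(v_{x,P}x)=\pi(c_P)$. Put
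\[
 n_{x,P}=v_{x,P}\,x\,c_P^{-1}\in H,\qquad \varphi(x)=\sum_{P\subseteq A_x}\nu(P)\,\delta_{n_{x,P}}\in\Delta(H).
\]
Suppose that $x,y\in F$ and $y=uhx$ with $u\in U$ and $h\in E$. Then $A_y=C\pi(u)\pi(x)$, so $\nu(A_x\cap A_y)\geq1-\eps$. For each cell $P\subseteq A_x\cap A_y$,
\[
 n_{y,P}(hn_{x,P})^{-1}=v_{y,P}\,u\,h\,v_{x,P}^{-1}\,h^{-1}\in O.
\]
Hence $W_d(h\varphi(x),\varphi(y))\leq2\eps$. The last assertion follows from Theorem~\ref{thm:criterion}(3).
\end{proof}

Both counterexamples below are built from the group
\[
 \Lambda=L^0([0,1],F_2)
\]
of classes of measurable maps into the discrete free group. The Lebesgue measure of $\{\lambda\neq\lambda'\}$ defines a complete, separable, bi-invariant metric $d_\Lambda$ on it. The group $\Lambda$ is not amenable, by \cite[Theorem 1.1]{PS}; see also \cite[Proposition 8.5]{AAST}. Hence no topological group with a continuous homomorphism onto $\Lambda$ is amenable.

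\subsection{A non-amenable cocompact subgroup}

Although $\Lambda$ has no F\o lner sets, it has finite sets that are almost invariant in a weaker sense.

\begin{lemma}\label{lem:absorb}
For every finite set $E\subseteq\Lambda$ and every $\delta>0$, there is a non-empty finite set $S\subseteq\Lambda$ such that every element of $ES$ lies within distance $\delta$ of $S$.
\end{lemma}

\begin{proof}
By approximation and bi-invariance, we may assume that the elements of $E$ are constant on each interval of some finite partition of $[0,1]$. Let $r$ bound the word lengths of their values. Cut each interval into $m\geq1/\delta$ equal pieces. Let $S$ consist of the maps that are constant on all pieces and have the following property: within each interval, the $m$ pieces can be ordered so that the values have lengths at most $0,r,\dots,(m-1)r$, respectively.

After multiplication by an element of $E$, these lengths are at most $r,2r,\dots,mr$. Replacing the value on the last piece of each interval by $e$ gives an element of $S$ at distance at most $1/m$.
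\end{proof}

\begin{theorem}\label{thm:cocompact}
There is an amenable Polish group $G$ with a non-amenable closed subgroup $H$ such that $G/H$ is compact.
\end{theorem}

\begin{proof}
\emph{The group.} Let $(\lambda_k)_{k\geq1}$ be dense in $\Lambda$. For a tuple $p=(s_1,\dots,s_n)$ in $\Lambda$, write $\pi(p)=s_1\cdots s_n$. We choose non-empty finite sets $S_n\subseteq\Lambda$ recursively and put $P_n=S_1\times\dots\times S_n$. To obtain $S_n$, apply Lemma~\ref{lem:absorb} with $\delta=1/n$ to the elements $\pi(p')^{-1}\lambda_k\pi(p)$, where $p,p'\in P_{n-1}$ and $k\leq n$. Then for all such $p,p',k$ and every $s\in S_n$, there is $s'\in S_n$ with
\begin{equation}\label{eq:steer}
 d_\Lambda\bigl(\pi(p',s')\pi(p,s)^{-1},\lambda_k\bigr)\leq1/n.
\end{equation}

Give $X=\prod_nS_n$ the metric $d_X(x,x')=2^{-\min\{n\,:\,x_n\neq x_n'\}}$, and give $Y=X\times\Lambda$ the metric $\rho=d_X+d_\Lambda$. The maps
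\[
 g(x,\lambda)=(Tx,f(x)\lambda)\qquad(T\in\Homeo(X),\ f\in C(X,\Lambda))
\]
form a Polish group $\Homeo(X)\ltimes C(X,\Lambda)$, which acts continuously on $Y$ and on $X$. Put $|g|=\sup_{y\in Y}\rho(gy,y)$. The sets $\{|g|<\eps\}$ form a neighborhood base at the identity.

A permutation $\sigma$ of $P_n$ defines an element of this group, namely
\[
 ((p,z),\lambda)\longmapsto\bigl((\sigma p,z),\ \pi(\sigma p)\pi(p)^{-1}\lambda\bigr)\qquad\Bigl(p\in P_n,\ z\in\prod\nolimits_{j>n}S_j\Bigr).
\]
These elements form a finite subgroup $G_n$. We have $G_n\subseteq G_{n+1}$, because $\pi(\sigma p,s)\pi(p,s)^{-1}=\pi(\sigma p)\pi(p)^{-1}$. Let $G$ be the closure of $\bigcup_nG_n$. This Polish group has a dense locally finite subgroup, so it is amenable.

\emph{Approximate transitivity.} We claim that, for $y,y'\in Y$ and $\eps,\delta>0$,
\begin{equation}\label{eq:local}
 \rho(y,y')<\eps\quad\Longrightarrow\quad\exists g\in G\colon\ |g|<\eps\ \text{ and }\ \rho(gy,y')<\delta.
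\end{equation}
Write $y=(x,\lambda)$ and $y'=(x',\lambda')$. Take $\lambda_k$ close to $\lambda'\lambda^{-1}$ and $n\geq k$ large. Let $p,p'\in P_{n-1}$ be the initial segments of $x,x'$, put $s=x_n$, and choose $s'$ as in \eqref{eq:steer}. Let $g\in G_n$ exchange $(p,s)$ and $(p',s')$ and fix the other tuples; if the two tuples coincide, then $g$ is the identity. With
\[
 \eta=2^{-n}+d_\Lambda\bigl(\pi(p',s')\pi(p,s)^{-1},\lambda'\lambda^{-1}\bigr),
\]
we have $\rho(gy,y')\leq\eta$ and $|g|\leq\rho(y,y')+\eta$. Since $\eta$ can be made arbitrarily small, \eqref{eq:local} follows.

\emph{Transitivity.} We use the usual back-and-forth argument. Fix a complete compatible metric $D$ on $G$. For $g\in G$ and $k\geq1$, choose $0<\eps(g,k)\leq2^{-k}$ such that $|g'|<\eps(g,k)$ implies $D(g'g,g)\leq2^{-k}$. Given $y,y'\in Y$, put $y_k=y$ for odd $k$ and $y_k=y'$ for even $k$. We construct $g_k\in G$ with
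\[
 \rho(g_ky_k,g_{k+1}y_{k+1})<\eps(g_k,k).
\]
Take $g_1=e$ and obtain $g_2$ from \eqref{eq:local} with $\eps=2$. Given $g_k$ and $g_{k+1}$, use \eqref{eq:local} to find $g'$ with $|g'|<\eps(g_k,k)$ and $\rho(g'g_ky_k,g_{k+1}y_{k+1})<\eps(g_{k+1},k+1)$, and put $g_{k+2}=g'g_k$. Then $D(g_{k+2},g_k)\leq2^{-k}$. So the odd and even subsequences converge to elements $a,b\in G$ with $ay=by'$. Thus $G$ is transitive on $Y$.

\emph{The subgroup.} Let $H\leq G$ be the stabilizer of a point $x\in X$. By Effros' theorem on transitive actions of Polish groups \cite{Effros}, $G/H$ is homeomorphic to the compact space $X$. The map $H\to\Lambda$, $(T,f)\mapsto f(x)$, is a continuous homomorphism. It is onto because $G$ is transitive on $Y$. Hence $H$ is not amenable.
\end{proof}

\subsection{A non-amenable normal subgroup}

\begin{theorem}\label{thm:c0}
There is an amenable Polish group $G=N\rtimes c_0$ in which the closed normal subgroup $N$ is not amenable.
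\end{theorem}

\begin{proof}
Here $c_0$ is the real Banach space of null sequences. Let $N_0$ be the group of continuous maps $c_0\to\Lambda$ that depend on finitely many coordinates. Let $N$ be its closure among all maps $c_0\to\Lambda$, for the topology of uniform convergence on bounded sets. This is a Polish group, and evaluation at $0$ maps it onto $\Lambda$. So $N$ is not amenable.

Elements of $N$ are uniformly continuous on bounded sets. Hence $c_0$ acts continuously on $N$ by translation, and we obtain a Polish group $G=N\rtimes c_0$, in which $vfv^{-1}=f(\,\cdot-v)$.

\emph{Claim.} For $h_1,\dots,h_r\in N_0$ and $U\in\Neigh(G)$, there are a finite group $Q$, elements $s_1,\dots,s_r\in Q$ and points $x_q\in G$ $(q\in Q)$ such that $h_ix_q\in Ux_{s_iq}$ for all $i$ and $q$.

Granting the claim, the averages over the families $(x_q)$ cluster at an $N_0$-invariant probability measure on $\Samuel(G)$. This measure is $N$-invariant by continuity; in the terminology of \cite{CM}, $N$ is relatively amenable in $G$. The abelian group $c_0$ acts affinely on the compact convex set of $N$-invariant probability measures, so it fixes one of them. Hence $G$ is amenable.

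To prove the claim, choose $R,\delta>0$ such that $U$ contains all products $fv$ with $f=e$ on the ball of radius $R$ and $\|v\|\leq\delta$. Put $L=2(R+1+\delta)/\delta$. Since free groups are residually finite, there is a finite group $Q=\langle s_1,\dots,s_r\rangle$ whose Cayley graph, with edges $q\to s_iq$, has girth greater than $2L+1$. Regard $\R^Q$ as a coordinate subspace of $c_0$ and put $p_q=\delta\dist(q,\cdot)\in\R^Q$. Then $\|p_q-p_{q'}\|=\delta\dist(q,q')$. Fix $n$ such that all $p_q$ lie in $\R^n$ and all $h_i$ depend only on the first $n$ coordinates. We construct continuous maps $f_q\colon\R^n\to\Lambda$ satisfying
\begin{equation}\label{eq:edge}
 f_{s_iq}(w)=h_i(w+p_q)f_q(w)
\end{equation}
whenever $\|w+p_q\|\leq R$.

Let $(\psi_k)_{k\geq1}$ be a locally finite partition of unity on $\R^n$, with $\psi_k$ supported in the ball of radius $1$ about some point $w_k$. The set
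\[
 B_k=\{q\in Q:\|w_k+p_q\|\leq R+1+\delta\}
\]
has diameter at most $L$, so it spans a forest. Starting from a root in each tree, we find continuous maps $f^k_q\colon\R^n\to\Lambda$ $(q\in Q)$ that satisfy \eqref{eq:edge} for all $w$ and all edges inside $B_k$. Define $f_q(w)\in\Lambda$ by
\[
 f_q(w)(t)=f_q^k(w)(t)\qquad\text{for}\quad\sum\nolimits_{l<k}\psi_l(w)\leq t<\sum\nolimits_{l\leq k}\psi_l(w).
\]
The map $f_q$ is continuous. If $\|w+p_q\|\leq R$ and $\psi_k(w)>0$, then $q$ and $s_iq$ lie in $B_k$. So \eqref{eq:edge} holds as required.

View $f_q$ as an element of $N_0$ and put $x_q=p_qf_q\in G$. Then $h_ix_qx_{s_iq}^{-1}=fv$, where $v=p_q-p_{s_iq}$ and
\[
 f(z)=h_i(z)f_q(z-p_q)f_{s_iq}(z-p_q)^{-1}.
\]
We have $\|v\|=\delta$, and $f(z)=e$ for $\|z\|\leq R$ by \eqref{eq:edge}. This proves the claim.
\end{proof}

\section{Exactness of unitary groups}\label{sec:unitary}

Throughout this section, $M$ is a von Neumann algebra with a faithful normal tracial state $\tau$. The strong topology on $\UU(M)$ is given by the bi-invariant metric $\|x-y\|_2$, and we write $W$ for the associated transport distance. For every gauge $d$ and every $\eps>0$ there is a constant $c$ with $d(x,y)\leq\eps+c\|x-y\|_2$. So it is enough to pass tests with $W$ in place of $W_d$.

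\subsection{From rows to random unitaries}

For a row $a=(a_1,\dots,a_n)\in M^n$, put $aa^*=\sum_ja_ja_j^*$ and $\|a\|_2^2=\tau(aa^*)$. The group $\UU(M)$ acts on rows from the left, and the scalar unitary group $\UU(n)$ acts from the right. For $t>0$, let
\[
 [a]_t=\min\bigl(1,t(aa^*)^{-1/2}\bigr)\,a
\]
be the row obtained by cutting off the singular values at $t$. This operation commutes with both actions, and it is $1$-Lipschitz for $\|\cdot\|_2$. Indeed, it amounts to applying the function $s\mapsto\max(-t,\min(s,t))$ to the self-adjoint matrix $\left(\begin{smallmatrix}0&a\\a^*&0\end{smallmatrix}\right)$, and functional calculus by a $1$-Lipschitz function is $1$-Lipschitz in a tracial $2$-norm.

The next proposition turns rows into random unitaries. It is essential that $\delta$ does not depend on the length of the rows. A related passage from approximate diagonals to isometries and unitaries appears in Ozawa's work \cite{OzUnitary}.

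\begin{proposition}\label{prop:round}
For every $\eps>0$ there is $\delta>0$ with the following property. For every $(M,\tau)$, every $n$ and every finite set $\cR$ of rows $a\in M^n$ with $aa^*=1$, there is a map $\Phi\colon\cR\to\Delta(\UU(M))$ such that
\[
 W(u\Phi(a),\Phi(b))\leq\eps
\]
whenever $a,b\in\cR$, $u\in\UU(M)$ and $\|ua\kappa-b\|_2\leq\delta$ for some $\kappa\in\UU(n)$.
\end{proposition}

\begin{proof}
\emph{Two reductions.} It suffices to treat $\kappa=1$. Suppose that case holds with constant $3\delta$. Choose a Borel map $\theta\colon\UU(n)\to\UU(n)$ with finite range and $\|\theta(\lambda)-\lambda\|\leq\delta$. Let $\Phi_0$ be a map for the finite set of all rows $a\theta(\lambda)$, and put $\Phi(a)=\int\Phi_0(a\theta(\lambda))\,\mathrm d\lambda$, using Haar measure. If $\|ua\kappa-b\|_2\leq\delta$, then $\|ua\theta(\kappa\lambda)-b\theta(\lambda)\|_2\leq3\delta$ for all $\lambda$. The conclusion follows by convexity and invariance of Haar measure.

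Let $Z$ be the center-valued trace of $M$. By Dixmier's averaging theorem, for finitely many elements $q\in M$ there are unitaries $v_1,\dots,v_l$ such that each $l^{-1}\sum_iv_iqv_i^*$ is as close to $Z(q)$ in norm as we wish. For $a\in\cR$ we have $Z(\sum_ja_j^*a_j)=1$. The substitution $a\mapsto(l^{-1/2}a_jv_i^*)_{i,j}$ preserves $aa^*$ and distances, and commutes with left multiplication. So we may also assume that $\sum_ja_j^*a_j\leq2$ for all $a\in\cR$.

\emph{Random contractions.} Let $y=y(a)=\sum_j\sigma_ja_j$, where the $\sigma_j$ are independent uniform signs. Then $\Ex\|y(a)-y(b)\|_2^2=\|a-b\|_2^2$ for all rows $a,b$. For $a\in\cR$ we have $\Ex\,yy^*=1$, and summing over the three pairings of four indices gives
\[
 \Ex\,\tau((yy^*)^2)\leq1+2\sum_{i,j}\|a_ia_j^*\|_2^2=1+2\tau\Bigl(\bigl(\textstyle\sum_ja_j^*a_j\bigr)^2\Bigr)\leq5.
\]
Fix a large integer $K$. Then
\begin{equation}\label{eq:cut}
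 0\leq yy^*-[y]_K[y]_K^*,\qquad\Ex\,\tau\bigl(yy^*-[y]_K[y]_K^*\bigr)\leq5K^{-2}.
\end{equation}
Let $y_0,y_1,\dots$ be independent copies of $[y]_K$. Define $z_i=z_i(a)$ by $z_0=0$ and
\[
 z_{i+1}=z_i+K^{-1}p_i^{1/2}\,y_i\,v_i\,q_i^{1/2},\qquad p_i=1-|z_i^*|,\quad q_i=1-|z_i|.
\]
Here $v_i$ is a random unitary with finitely many values, independent of all the signs and of the other $v_j$. By Dixmier's theorem, we can choose its law so that $\|\Ex\,v_iqv_i^*-Z(q)\|\leq K^{-2}$ for each of the finitely many values $q$ taken by the variables $q_i(a)$, $a\in\cR$. We use the same signs and the same $v_i$ for all rows, including those outside $\cR$.

Each $z_i$ is a contraction. Indeed, if $z_i$ is one, then for unit vectors $\xi,\zeta$,
\[
 |\langle z_{i+1}\xi,\zeta\rangle|\leq\bigl\||z_i|^{1/2}\xi\bigr\|\,\bigl\||z_i^*|^{1/2}\zeta\bigr\|+\bigl\|q_i^{1/2}\xi\bigr\|\,\bigl\|p_i^{1/2}\zeta\bigr\|\leq1
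\]
by the Cauchy--Schwarz inequality.

\emph{The contractions become almost unitary.} Let $a\in\cR$ and condition on $z_i$. As $y_i$ has a symmetric law, the expected increase of $\|z_i\|_2^2$ is
\[
 K^{-2}\,\Ex\,\tau(p_iy_iv_iq_iv_i^*y_i^*)\geq0.
\]
By the choice of $v_i$ and by \eqref{eq:cut},
\[
 \Ex\,\tau(p_iy_iv_iq_iv_i^*y_i^*)\geq\Ex\,\tau(p_iZ(q_i)y_iy_i^*)-K^{-2}\geq\tau(p_iZ(q_i))-6K^{-2}.
\]
Since $M$ is finite, $p_i$ and $q_i$ are unitarily equivalent. Therefore $\tau(p_iZ(q_i))=\tau(Z(q_i)^2)\geq\tau(q_i)^2$.

Now remove the conditioning and put $s_i=1-\Ex\|z_i\|_2^2$. This sequence is non-increasing, and $0\leq s_i\leq2\Ex\,\tau(q_i)$. Hence
\[
 s_i-s_{i+1}\geq K^{-2}\bigl(s_i^2/4-6K^{-2}\bigr).
\]
Summing over $i<m=K^4$ gives $1\geq K^2s_m^2/4-6$, so $s_m\leq6/K$. Write $z_m(a)=w(a)|z_m(a)|$ with $w(a)$ unitary, and let $\Phi(a)$ be the law of $w(a)$. Then $\Ex\|w(a)-z_m(a)\|_2^2\leq s_m\leq6/K$.

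\emph{Equivariance and continuity.} By induction, $z_i(ua)=uz_i(a)$. On contractions, the map $z\mapsto(1-|z|)^{1/2}$ is uniformly continuous for $\|\cdot\|_2$ with a universal modulus, since it is a uniform limit of polynomials in $z^*z$. Induction on $i$ therefore gives a non-decreasing function $\omega$, depending only on $K$ and tending to $0$ at $0$, such that $\Ex\|z_m(a)-z_m(b)\|_2\leq\omega(\|a-b\|_2)$ for all rows $a,b$. For $a,b\in\cR$ with $\|ua-b\|_2\leq\delta$, we conclude that
\[
 W(u\Phi(a),\Phi(b))\leq\Ex\|uw(a)-w(b)\|_2\leq2\sqrt{6/K}+\omega(\delta).
\]
It remains to choose first $K$ and then $\delta$.
\end{proof}

\begin{theorem}\label{thm:subalgebra}
For every unital von Neumann subalgebra $N\subseteq M$, the group $\UU(N)$ is locally well-placed in $\UU(M)$.
\end{theorem}

\begin{proof}
Let $E_N$ be the trace-preserving conditional expectation and let $F\subseteq\UU(M)$ be finite. The matrix $(E_N(xy^*))_{x,y\in F}$ is positive. Let $a(x)$ be the row with index $x$ of its square root, so that $a(x)a(y)^*=E_N(xy^*)$. Then $a(x)a(x)^*=1$, and for $h\in\UU(N)$,
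\[
 \|ha(x)-a(y)\|_2^2=2-2\operatorname{Re}\tau(hxy^*)=\|hx-y\|_2^2.
\]
Apply Proposition~\ref{prop:round} in $N$. The map $x\mapsto\Phi(a(x))$ has error at most $\eps$ at scale $\{u:\|u-1\|_2\leq\delta\}$.
\end{proof}

\subsection{Completely bounded approximation}

The algebra $M$ has the \emph{weak$^*$ completely bounded approximation property} (W$^*$CBAP) with constant $C\geq1$ if its identity map is a point-ultraweak limit of normal finite-rank maps $T\colon M\to M$ with $\|T\|_{\rm cb}\leq C$. Such an algebra is weakly exact \cite[\S14.1]{BO}. By Ozawa's theorem \cite[Theorem 2 and the remark following it]{OzWeak}, it therefore has the following property. For every finite-dimensional operator system $\mathcal E\subseteq M$, the inclusion $\mathcal E\to M$ is a point-ultrastrong limit of maps $\beta\alpha$, where $\alpha\colon\mathcal E\to M_n(\C)$ and $\beta\colon\alpha(\mathcal E)\to M$ are unital and completely positive.

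We put $\cH=L^2(M,\tau)$ and regard $M$ as a subspace of $\cH$. The W$^*$CBAP serves to make the next estimate uniform over the whole unit ball of $M$. This is close in spirit to its use by Popa and Vaes \cite{PV} to pass from a dense subalgebra to its weak closure.

\begin{lemma}\label{lem:factor}
Suppose that $M$ has the W$^*$CBAP with constant $C$. Let $S\subseteq\UU(M)$ be finite and let $\eta>0$. Then there are a finite-dimensional subspace $\cH_0\subseteq M$, a Hilbert space $\cK$ and operators $A\colon\cH\to\cH_0\otimes\cK$ and $B\colon\cH\to\cH\otimes\cK$ with $\|A\|\leq1$ and $\|B\|\leq C$, such that
\[
 |\langle(ag\otimes1)Ax,B(gx)\rangle-\tau(a)|\leq\eta\|a\|\qquad(a\in M,\ g\in S,\ x\in\UU(M)).
\]
\end{lemma}

\begin{proof}
Along the approximating net, the functionals $\tau(g^*T(\cdot))$ converge weakly in $M_*$ to $\tau(g^*\,\cdot\,)$. Taking convex combinations, we find a normal finite-rank map $T$ with $\|T\|_{\rm cb}\leq C$ and
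\[
 |\tau(g^*T(b))-\tau(g^*b)|\leq\tfrac\eta3\|b\|\qquad(b\in M,\ g\in S).
\]
Choose a finite-dimensional operator system $\mathcal E\supseteq T(M)$, and choose $\alpha,\beta$ as above with $\|\beta\alpha T(b)-T(b)\|_2\leq\frac\eta3\|b\|$ for all $b\in M$.

By the theorems of Arveson and Stinespring, $\beta(c)=J^*(c\otimes1)J$ for an isometry $J\colon\cH\to\C^n\otimes\cK_2$. The normal completely bounded map $\alpha T$ has the form $b\mapsto B_0^*(b\otimes1)A_0$, where $A_0,B_0\colon\C^n\to\cH\otimes\cK_1$ satisfy $\|A_0\|\leq1$ and $\|B_0\|\leq C$. As $A_0$ has finite rank, there is a finite-dimensional subspace $\cH_0\subseteq M$ whose orthogonal projection $P$ satisfies $\|(P\otimes1)A_0-A_0\|\leq\eta/(3C)$. Put $\cK=\cK_1\otimes\cK_2$ and
\[
 A=\bigl((P\otimes1)A_0\otimes1\bigr)J,\qquad B=(B_0\otimes1)J.
\]
Then $B^*(b\otimes1)A$ lies within $\frac\eta3\|b\|$ of $\beta\alpha T(b)$, which belongs to $M$. Moreover,
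\[
 \langle\beta\alpha T(ag)x,gx\rangle=\tau(g^*\beta\alpha T(ag)),
\]
and this number lies within $\frac{2\eta}3\|a\|$ of $\tau(g^*ag)=\tau(a)$.
\end{proof}

The map $x\mapsto Ax$ need not be close to equivariant. We make it so by averaging along a random walk.

\begin{theorem}\label{thm:exact}
If $M$ has the W$^*$CBAP, then $\UU(M)$ is exact.
\end{theorem}

\begin{proof}
We verify the condition of Lemma~\ref{lem:finite} for $H=G=\UU(M)$. Let $E\subseteq G$ be finite and symmetric with $1\in E$, and let $\eps>0$. Take $\delta$ from Proposition~\ref{prop:round}, and let $C$ be the constant of the W$^*$CBAP. Choose first $\eta>0$ and then $k\in\mathbb N$ such that
\begin{equation}\label{eq:constants}
 2\sqrt{3\eta}+\frac C\eta\Bigl(\frac5{\sqrt k}\Bigr)^{1/2}\leq\delta.
\end{equation}
Apply Lemma~\ref{lem:factor} to $E^k$ and $\eta$, and put $\cH_1=\operatorname{span}E^k\cH_0\subseteq M$. Let $\cD$ be the set of positive operators $\rho$ on $\cH$ that are supported on $\cH_1$ and satisfy $\Tr\rho\leq1$ and
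\begin{equation}\label{eq:spread}
 \tau(p)\leq C\Tr(\rho p)^{1/2}+2\eta\qquad\text{for all projections }p\in M.
\end{equation}
This set is convex and compact. Fix a finite set $\cD_0\subseteq\cD$ that is $k^{-1/2}$-dense in the trace norm $\|\cdot\|_1$. Let $U=\{u\in G:\|u-1\|_2\leq\eta/(kC)\}$.

Now let $F\subseteq G$ be finite and non-empty. An \emph{edge} is a triple $(x,u,y)\in F\times E\times F$ with $y\in Uux$. The reverse $(y,u^*,x)$ of an edge is an edge, and so is every loop $(x,1,x)$.

\emph{Step 1: there is a map $\rho\colon F\to\cD$ with $\|u\rho(x)u^*-\rho(y)\|_1\leq3/\sqrt k$ for all edges.} The left-hand side is a continuous convex function of $\rho\in\cD^F$. By the minimax theorem, it suffices to achieve the bound on average with respect to an arbitrary probability measure $m$ on the edges. We may assume that $m$ is invariant under reversal and, by continuity, that it has full support. Let $m_0(y)=\sum_{x,u}m(x,u,y)$. On $\ell^2(F,m_0;\cH\otimes\cK)$, define
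\[
 (Q\xi)(y)=\frac12\xi(y)+\frac1{2m_0(y)}\sum_{x,u}m(x,u,y)\,(u\otimes1)\xi(x).
\]
Then $Q$ is self-adjoint and $0\leq Q\leq1$. Put $\xi_0(x)=Ax$ and $\xi=Q^k\xi_0$. Since $\|\xi_0\|\leq1$ and $(1-s)s^{2k}\leq1/(2k)$ on $[0,1]$,
\begin{equation}\label{eq:energy}
 \sum m(x,u,y)\,\|(u\otimes1)\xi(x)-\xi(y)\|^2=4\langle(1-Q)\xi,\xi\rangle\leq\frac2k.
\end{equation}

Each $\xi(y)$ is a convex combination of vectors $(g\otimes1)Ax$ with $g\in E^k$ and $\|gx-y\|_2\leq\eta/C$. So $\xi(y)$ lies in the unit ball of $\cH_1\otimes\cK$. By Lemma~\ref{lem:factor}, every projection $p\in M$ satisfies
\[
 |\langle(p\otimes1)\xi(y),By\rangle-\tau(p)|\leq2\eta.
\]
Let $\rho(y)$ be the density operator of the functional $T\mapsto\langle(T\otimes1)\xi(y),\xi(y)\rangle$ on $\mathrm B(\cH)$. The last inequality gives \eqref{eq:spread}, so $\rho(y)\in\cD$. Finally,
\[
 \|u\rho(x)u^*-\rho(y)\|_1\leq2\|(u\otimes1)\xi(x)-\xi(y)\|,
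\]
and by \eqref{eq:energy} the $m$-average of the right-hand side is at most $3/\sqrt k$. This completes Step 1. Moving to nearby points of $\cD_0$, we obtain $\rho\colon F\to\cD_0$ with
\begin{equation}\label{eq:densities}
 \|u\rho(x)u^*-\rho(y)\|_1\leq5/\sqrt k\qquad\text{for all edges.}
\end{equation}

\emph{Step 2: from densities to rows.} Let $e_1,\dots,e_n$ be an orthonormal basis of $\cH_1$. For $\rho\in\cD_0$, consider the row $r=r_\rho=(\rho^{1/2}e_j)_j\in M^n$. Put $t=\eta/C$ and $b=b_\rho=t^{-1}[r]_t$. Then $bb^*=\min(1,rr^*/t^2)$. If $p$ is the spectral projection of $rr^*$ for $[0,t^2]$, then $\Tr(\rho p)=\tau(p\,rr^*)\leq t^2$. So \eqref{eq:spread} gives $\tau(1-bb^*)\leq\tau(p)\leq3\eta$. Hence the row
\[
 a_\rho=\bigl(b,(1-bb^*)^{1/2}\bigr)\in M^{n+1}
\]
satisfies $a_\rho a_\rho^*=1$, and its last entry has $2$-norm at most $\sqrt{3\eta}$.

We compare these rows by the standard estimate for the Bures distance. For linear maps $R_1,R_2\colon\C^n\to\cH$ with $\sigma_i=R_iR_i^*$,
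\begin{align*}
 \min_{\kappa\in\UU(n)}\|R_1\kappa-R_2\|_{\rm HS}^2&=\Tr\sigma_1+\Tr\sigma_2-2\|\sigma_1^{1/2}\sigma_2^{1/2}\|_1\\
 &\leq\|\sigma_1^{1/2}-\sigma_2^{1/2}\|_{\rm HS}^2\leq\|\sigma_1-\sigma_2\|_1,
\end{align*}
the last step being the Powers--St\o rmer inequality. Given an edge $(x,u,y)$, let $R_1$ and $R_2$ send the standard basis to the entries of $ur_{\rho(x)}$ and $r_{\rho(y)}$, respectively. Then $\sigma_1=u\rho(x)u^*$ and $\sigma_2=\rho(y)$. By \eqref{eq:densities}, there is $\kappa\in\UU(n)$ with $\|ur_{\rho(x)}\kappa-r_{\rho(y)}\|_2^2\leq5/\sqrt k$. Since truncation is equivariant and $1$-Lipschitz, \eqref{eq:constants} yields
\[
 \|ua_{\rho(x)}(\kappa\oplus1)-a_{\rho(y)}\|_2\leq\delta.
\]

\emph{Step 3: from rows to measures.} Apply Proposition~\ref{prop:round} to the finite set $\cR=\{a_\rho:\rho\in\cD_0\}$, and let $S$ be the union of the supports of the resulting measures. Neither $S$ nor $U$ depends on $F$. The map $\varphi(x)=\Phi(a_{\rho(x)})$ takes values in $\Delta(S)$ and satisfies $W(u\varphi(x),\varphi(y))\leq\eps$ for every edge. By Lemma~\ref{lem:finite}, $G$ is exact.
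\end{proof}

For a discrete group $\Gamma$, the algebra $L\Gamma$ has the W$^*$CBAP if and only if $\Gamma$ is weakly amenable \cite[\S12.3]{BO}. Free groups \cite{DCH} and hyperbolic groups \cite{OzHyp} are weakly amenable.

\begin{corollary}
If $\Gamma$ is a weakly amenable discrete group, then $\UU(L\Gamma)$ is exact. In particular, $\UU(LF_2)$ is exact.
\end{corollary}

Exactness of $\Gamma$ is necessary here \cite[Remark 8.4]{AAST}. We do not know whether it is sufficient, and our argument does not apply to the following case.

\begin{question}
Is $\UU(L(\mathrm{SL}_3(\mathbb Z)))$ exact?
\end{question}

\section{Extensions}\label{sec:ext}

For locally compact groups, Kirchberg and Wassermann showed that their notion of exactness is preserved by extensions \cite{KW}. Question 7.7 of \cite{AAST} asks for two special cases of the corresponding statement for general groups. The first has a positive answer, by the averaging idea used in \cite[Theorem 6.1]{AAST}.

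\begin{proposition}
Let $N$ be an amenable closed normal subgroup of $G$. Then every amenable action of $G/N$ on a compact space $X$ is amenable as an action of $G$. In particular, if $G/N$ is exact, then so is $G$.
\end{proposition}

\begin{proof}
Let $(E,d,\eps)$ be a test for $G$. The formula $\bar d(xN,yN)=\inf_{n\in N}d(x,yn)$ defines a gauge on $G/N$. Take $\mu\colon X\to\Delta(\bar F)$ as in Definition~\ref{def:amenable} for $(EN/N,\bar d,\eps)$, and let $F\subseteq G$ be a set of representatives for $\bar F$. For each triple $(g,c,c')\in E\times F\times F$, choose $n\in N$ with $d(gc,c'n)\leq\bar d(gcN,c'N)+\eps$. As $N$ is amenable, there is $m\in\Delta(N)$ with $W_d(c'nm,c'm)\leq\eps$ for all these triples. By right invariance of $d$,
\[
 W_d(gcm,c'm)\leq\bar d(gcN,c'N)+2\eps.
\]
Hence $\nu(z)=\sum_{c\in F}\mu(z)(cN)\,cm$ satisfies $W_d(g\nu(z),\nu(gz))\leq3\eps$ for all $g\in E$ and $z\in X$.
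\end{proof}

The second has a negative answer.

\begin{theorem}
There is a non-exact Polish group $G$ with an exact closed normal subgroup $N$ such that $G/N$ is compact.
\end{theorem}

\begin{proof}
By Osajda's theorem \cite{Osajda}, there is a finitely generated, residually finite, non-exact group $\Gamma$. Choose a decreasing sequence of finite-index normal subgroups $\Gamma_j$ with trivial intersection. Put
\[
 K_j=\Gamma/\Gamma_j,\qquad G_j=\Gamma*K_j,\qquad K=\varprojlim K_j,\qquad G=\varprojlim G_j,
\]
where the groups $G_j$ are discrete and the connecting maps are the identity on $\Gamma$. Then $G$ is Polish. The retractions $r\colon G_j\to\Gamma$ that kill $K_j$ induce a continuous retraction $G\to\Gamma$. So $\Gamma$ is a discrete well-placed subgroup, and $G$ is not exact by Theorem~\ref{thm:criterion}.

Let $G_j\to K_j$ be the quotient map on $\Gamma$ and the identity on $K_j$, and let $N_j$ be its kernel. These maps induce a continuous homomorphism $G\to K$ with a continuous section. Its kernel $N=\varprojlim N_j$ therefore has compact quotient $G/N\cong K$. It remains to show that $N$ is exact. Let $(E,d,\eps)$ be a test for $N$, and let $L_j\leq N_j$ be generated by the image of $E$.

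\emph{Claim.} The group $L_j$ is free for arbitrarily large $j$.

The group $N_j$ meets every conjugate of $K_j$ trivially. By Kurosh's theorem, $L_j$ is thus the free product of a free group $D_j$ and of non-trivial subgroups of conjugates of $\Gamma$, which we call vertex groups. Moreover, every non-trivial element of $L_j$ that is $G_j$-conjugate into $\Gamma$ is $L_j$-conjugate into a vertex group. The rank of $D_j$ is at most $|E|$. Given $j_0$, choose $j\geq j_0$ for which this rank is maximal.

Suppose that $L_j$ has a vertex group $A$. As $r$ is injective on $A$, there is $l>j$ such that the image $\bar A$ of $r(A)$ in $\Gamma/\Gamma_l$ is non-trivial. Killing the other vertex groups, we obtain epimorphisms
\[
 L_l\longrightarrow L_j\longrightarrow D_j*\bar A.
\]
An element of a vertex group of $L_l$ is $G_l$-conjugate into $\Gamma\cap N_l=\Gamma_l$. Its image in $L_j$ is therefore $L_j$-conjugate into a vertex group and is mapped into $\Gamma_l$ by $r$. So it becomes trivial in $D_j*\bar A$. Hence $D_j*\bar A$ is a quotient of $D_l$. By Grushko's theorem, the rank of $D_l$ exceeds that of $D_j$. This contradicts the choice of $j$ and proves the claim.

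Choose $j$ such that $L_j$ is free and $d(x,y)\leq\eps$ whenever $x,y\in N$ have the same image in $N_j$. The free group $L_j$ is exact, and it is well-placed in the discrete group $N_j$ \cite[Proposition 5.7]{AAST}. By Theorem~\ref{thm:criterion}, it is amenably embedded. So there are a finite set $\bar S\subseteq L_j$ and a map $\mu\colon N_j\to\Delta(\bar S)$ with $\|h\mu(x)-\mu(hx)\|_1\leq\eps$ for all $x\in N_j$ and all $h$ in the image of $E$.

Lift $\bar S$ to a set of representatives $S\subseteq N$. Composing $N\to N_j$ with $\mu$ and with this lift gives a map $N\to\Delta(S)$ that passes the test $(E,d,2\eps)$ at scale $\ker(N\to N_j)$. By Lemma~\ref{lem:finite}, $N$ is exact.
\end{proof}

\end{document}
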